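\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfd}{\check{\mathfrak{g}}}
\newcommand{\mfr}{\mathfrak{r}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\Hom}{\operatorname{Hom}}
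\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gdim}{\operatorname{gdim}}

\begin{document}
\title{Chain conditions for affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The universal affine vertex algebra $V^k(\mfg)$ of a simple Lie algebra is freely generated by finitely many fields. This raises the question whether, away from the critical level, it satisfies the Hilbert basis theorem, or even has finite length.

We answer both questions at every admissible level, and so at every nonnegative integer level. In types $A_1$, $A_2$ and $G_2$ the length is finite. In every other type $V^k(\mfg)$ is neither Noetherian nor Artinian. The proof uses $\bC^\times$-equivariant slices between nilpotent orbits. We deduce that many universal $W$-algebras are not Noetherian, and extend Lusztig's theorem on the $W$-graph of type $\tilde B_2$ to all irreducible affine Weyl groups except $\tilde A_1$, $\tilde A_2$ and $\tilde G_2$.
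\end{abstract}

\section{Introduction}
A vertex algebra is \emph{Noetherian} if its ideals satisfy the ascending chain condition, or equivalently, if they are all finitely generated.

Commutative vertex algebras are differential algebras, and it is classical that finitely generated ones need not be Noetherian. The basic noncommutative examples are the universal affine vertex algebras $V^k(\mfg)$, for $\mfg$ a complex simple Lie algebra and $k$ a noncritical level. These have trivial center, and are simple for most $k$. Gorelik and Kac \cite{GK} determined exactly when they are simple. The next problem is to decide whether the others have finite length, or are at least Noetherian.

The standard nonsimple cases are the \emph{admissible} levels of Kac and Wakimoto \cite{KW}. Let $\mathsf h$, $\mathsf h^\vee$ and $r^\vee$ be the Coxeter, dual Coxeter and lacing numbers of $\mfg$. Then $k$ is admissible if $k+\mathsf h^\vee=p/q$ for coprime positive integers $p,q$, with $p\geq \mathsf h^\vee$ when $q$ is prime to $r^\vee$ and $p\geq \mathsf h$ otherwise. At these levels each composition multiplicity of $V^k(\mfg)$ is given by a Kazhdan--Lusztig polynomial. This computes the multiplicities one at a time, but does not say whether infinitely many are nonzero.

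Our approach is to interpret the multiplicities, by a theorem of Bezrukavnikov, as dimensions of invariants in the cohomology of complexes on a nilpotent cone. We then produce invariants for infinitely many of these complexes from a single two-dimensional slice.

\begin{theorem}\label{t:main}
Let $\mfg$ be a complex simple Lie algebra and let $k$ be admissible.
\begin{enumerate}
\item[(i)] If $\mfg$ has type $A_1$, $A_2$ or $G_2$, then $V^k(\mfg)$ has finite length as a module over itself.
\item[(ii)] In every other type there are ideals $J\subset I\subset V^k(\mfg)$ such that $I/J$ is the direct sum of infinitely many pairwise nonisomorphic simple modules. In particular, $I$ is not finitely generated, and both chain conditions on ideals fail.
\item[(iii)] In the situation of (ii), if $q\geq r^\vee\mathsf h$, then both chain conditions also fail in the universal $W$-algebra $\cW^k(\mfg,f)$, for every nilpotent $f\in\mfg$.
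\end{enumerate}
\end{theorem}

Parts (i) and (ii) are proved in \S\ref{ss:main-pf}, and part (iii) in \S\ref{ss:walg}. The geometric statement behind (ii) is an explicit lower bound on the multiplicities, Theorem \ref{t:bound}. We record two consequences.

\begin{corollary}\label{c:voa}
In the situation of Theorem \ref{t:main}.(ii), $V^k(\mfg)$ has uncountably many quotient vertex operator algebras with pairwise distinct characters. Its $C_1$-cofinite modules are closed neither under submodules nor under contragredients.
\end{corollary}

\begin{corollary}\label{c:graph}
Let $W$ be an irreducible affine Weyl group not of type $\tilde A_1$, $\tilde A_2$ or $\tilde G_2$. Then some vertex of its Kazhdan--Lusztig $W$-graph has infinitely many neighbors.
\end{corollary}

The closest earlier result we know is Lusztig's theorem \cite{Lus} that the $W$-graph of type $\tilde B_2$ is not locally finite, which he proved by computation. The connection between these polynomials and the nilpotent cone was proposed by Ostrik \cite{Ost} and established by Bezrukavnikov \cite{Bez}. The closely related lattice of tensor ideals of quantum tilting modules is studied by Coulembier, Etingof and Ostrik \cite{CEO}. In rank at most two the polynomials can be computed directly, and we claim no priority there. To our knowledge, the classification in all ranks and the bound of Theorem \ref{t:bound} are new.

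Our argument needs the vacuum to lie in a regular block, so it leaves the following open.

\begin{question}
For which nonadmissible $k$ with $k+\mathsf h^\vee$ a positive rational number does $V^k(\mfg)$ have finite length?
\end{question}

In \S\ref{s:layers} we reduce both chain conditions to a count of invariants. Section \ref{s:slices} contains the slice argument. In \S\ref{s:pairs} we find a suitable slice in each type, and in \S\ref{s:finite} we treat the three exceptions.

\subsection{The case of $\fsp(4)$}
For $\mfg=\fsp(4)$, the geometry takes place in the nilpotent cone of $SO(5)$. Write $\fso(4)=\fsl(2)\oplus\fsl(2)\subset\fso(5)$, and let $e'$ and $e_0$ be nonzero nilpotents in the two summands. Then $e'$ is minimal, $e=e'+e_0$ is subregular, and the slice between their orbits is the nilpotent cone of the second summand.

The reductive centralizer of $e$ is $O(2)$, which has two-dimensional irreducible representations $\sigma_m$ for $m\geq1$. The restriction of the corresponding vector bundle to the slice sees only the centralizer of $\fso(4)$, a subgroup of $O(2)$ generated by one reflection. So all the $\sigma_m$ look the same on the slice, and each gives an invariant class in local cohomology. Such a class can die globally only if $\sigma_m$ occurs in the first cohomology of the unipotent radical of the centralizer of $e$. That cohomology is $\bC\oplus\sigma_1$. Hence every $m\geq2$ gives a composition factor of $V^k(\fsp(4))$.

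As a check, let $s_0,s_1,s_2$ be the simple reflections in the order of the affine diagram, with $s_0$ the affine one. For $y_m=(s_0s_1s_2s_1)^ms_0$ and $m=0,1,2$, the Kazhdan--Lusztig recursion gives the values $v$, $0$, $v^3$ for the graded multiplicity $n_{1,y_m}$ defined below.

\subsection{Conventions}\label{ss:conv}
We work over $\bC$. Fix an admissible level $k$, and put $V=V^k(\mfg)$ and $\Lambda=k\Lambda_0$. By the Sugawara construction, ideals of $V$ are the same as $\hat\mfg$-submodules. They are graded, with finite-dimensional graded pieces.

The weight $\Lambda$ is regular dominant. Its integral Weyl group $W$ is an affine Weyl group, containing the Weyl group $W_f$ of $\mfg$ as its standard finite parabolic subgroup \cite{KW}. We write $W=W_f\ltimes Q$, where $Q$ is the root lattice of an adjoint simple group $G$. Then $\mfd=\Lie G$ is the Langlands dual of $\mfg$ if $q$ is prime to $r^\vee$, and is $\mfg$ otherwise. Let ${}^fW$ be the set of shortest representatives of the cosets $W_fy$. We use Soergel's normalization \cite{So1} of the Kazhdan--Lusztig polynomials $h_{x,y}$ and of the antispherical polynomials
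\begin{equation}\label{e:n}
n_{x,y}=\sum_{w\in W_f}(-v)^{\ell(w)}h_{wx,y},\qquad x,y\in{}^fW.
\end{equation}
They lie in $\bZ_{\geq0}[v]$, by \cite{KT2}.

Given an $\fsl(2)$-triple $(e,h,f)$ in $\mfd$, let $\bO=G\cdot e$ and write the stabilizer as $G_e=K\ltimes R$. Here $K$ is the centralizer of the triple, and $\mfr=\Lie R$ is the part of $\mfd^e$ of positive $h$-weight. An irreducible representation $\sigma$ of $K$, with $R$ acting trivially, defines an equivariant vector bundle $\cV_\sigma$ on $\bO$. We have
\begin{equation}\label{e:orbit}
H^i(\bO,\cV_\sigma)^G=H^i(G_e,\sigma)=(H^i(\mfr)\otimes\sigma)^K.
\end{equation}
Since $H^\bullet(\mfr)$ is finite-dimensional, for all but finitely many $\sigma$ this vanishes in every degree.

\section{The layers of the vacuum module}\label{s:layers}
Consider the block of $\Lambda$ in the category $\cO$ of $\hat\mfg$. For $y\in W$, let $M_y$ and $L_y$ be the Verma and simple modules of highest weight $y\cdot\Lambda$. Only finitely many weights of the block lie above a given one, so $L_y$ has a finitely generated projective cover $P_y$. Every module $M$ in the block is a sum of images of the $P_y$, and $[M:L_y]=\dim\Hom(P_y,M)$. We use the graded form of the Kazhdan--Lusztig character formula.

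\begin{theorem}[\cite{KT1,Fie,SVV}]\label{t:graded}
The algebra $A=\bigoplus_{x,y}\Hom(P_y,P_x)$ has a nonnegative grading. It is generated in degrees $0$ and $1$, and $A_0$ is spanned by the identity maps. Each $\bigoplus_y\Hom(P_y,M_x)$ is a graded $A$-module, and the graded dimensions are
\[
\gdim\Hom(P_y,M_x)=h_{x,y},\qquad \gdim\Hom(P_y,P_x)=\sum_z h_{z,x}h_{z,y}.
\]
\end{theorem}

The ungraded multiplicities are due to Kashiwara and Tanisaki \cite{KT1}. At integer levels the grading is the Koszul grading of \cite{SVV}, which comes from sheaves on the moment graph. Fiebig's equivalence \cite{Fie} reduces all admissible levels to this case, since a regular dominant block depends only on its integral Coxeter system.

\begin{lemma}\label{l:filt}
There is a decreasing filtration $V=F^0\supseteq F^1\supseteq\cdots$ by ideals, with zero intersection, such that each $F^i/F^{i+1}$ is a direct sum of modules $L_y$ with $y\in{}^fW$. The multiplicity of $L_y$ in $F^i/F^{i+1}$ is the coefficient of $v^i$ in $n_{1,y}$.
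\end{lemma}
\begin{proof}
Inducing the BGG resolution of the trivial $\mfg$-module gives a resolution of $V$ whose $i$-th term is the sum of the $M_w$ with $w\in W_f$ and $\ell(w)=i$. Apply $\bigoplus_y\Hom(P_y,-)$. If $\ell(w)=\ell(w')+1$, then $h_{w',w}$ is $v$ or $0$, so all the differentials are homogeneous of degree one. Therefore $\bigoplus_y\Hom(P_y,V)$ is a graded $A$-module, generated in degree zero. By \eqref{e:n}, $\gdim\Hom(P_y,V)=n_{1,y}$ for $y\in{}^fW$. No other $y$ contributes, because $\mfg$ acts locally finitely on $V$.

Let $F^i$ be the sum of the images of all homogeneous maps $P_y\to V$ of degree at least $i$. As $P_z$ is projective and finitely generated, and $A$ is nonnegatively graded, $\Hom(P_z,F^i)$ is exactly the part of $\Hom(P_z,V)$ of degree at least $i$. This gives the multiplicities and shows that $\bigcap_i F^i=0$. Finally, the maximal submodule of $P_y$ is a sum of images of maps $P_z\to P_y$ of positive degree. So a map $P_y\to V$ of degree $i$ has simple or zero image in $F^i/F^{i+1}$, and this quotient is semisimple.
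\end{proof}

The filtration is finite, because of the following consequence of Soergel's inversion formula. Let $N$ be the length of the longest element of $W_f$.

\begin{lemma}\label{l:degree}
For all $x,y\in{}^fW$, we have $\deg n_{x,y}\leq N$.
\end{lemma}
\begin{proof}
Let $(T_z)$ be the standard basis of the antispherical module. This module has two bar-invariant bases,
\[
B_y=\sum_z n_{z,y}T_z\quad\text{and}\quad \tilde B_x\in T_x+\sum_z v^{-1}\bZ[v^{-1}]T_z.
\]
By \cite[Theorems 3.5 and 5.1]{So1}, there is a map $x\mapsto\hat x$ from ${}^fW$ to itself such that $T_z=\sum_x v^{-N}n_{z,\hat x}\tilde B_x$. In particular, $n_{x,\hat x}=v^N$. The coefficient of $\tilde B_x$ in $B_y$ is therefore
\[
c=v^{-N}\sum_z n_{z,y}\,n_{z,\hat x}\in v^{-N}\bZ[v].
\]
It is bar-invariant, so $\deg c\leq N$. Every summand has nonnegative coefficients, and the contribution of $z=x$ is $n_{x,y}$.
\end{proof}

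\begin{corollary}\label{c:dichotomy}
If $n_{1,y}\neq0$ for only finitely many $y$, then $V$ has finite length. Otherwise some $F^i/F^{i+1}$ has infinitely many pairwise nonisomorphic simple summands.
\end{corollary}
\begin{proof}
By the two lemmas, $F^{N+1}=0$ and $[V:L_y]=n_{1,y}(1)$.
\end{proof}

\subsection{Coherent intersection complexes}
Let $\bO\subset\mfd$ be a nilpotent orbit with closure $X$, and let $\sigma$ be an irreducible representation of $K$. Let $\cF_\sigma$ be the coherent intersection complex of $\cV_\sigma$ for the middle perversity \cite[\S4]{AB}, shifted to lie in degree zero on $\bO$. This is the unique extension of $\cV_\sigma$ to the bounded equivariant derived category of $X$ such that, at the generic point $\xi$ of each boundary orbit, of codimension $2c$ in $X$,
\begin{equation}\label{e:ic}
\cH^i(\cF_\sigma)_\xi=0\ \text{ for } i\geq c,\qquad H^i_\xi(\cF_\sigma)=0\ \text{ for } i\leq c.
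\end{equation}
Here $H^i_\xi$ denotes local cohomology. The second condition implies that
\begin{equation}\label{e:depth}
\cH^i_Z(\cF_\sigma)=0\ \text{ for } i\leq c
\end{equation}
whenever $Z\subseteq X\setminus\bO$ is closed, $G$-stable and of codimension at least $2c$. Indeed, the support of the lowest nonzero $\cH^i_Z(\cF_\sigma)$ is a union of orbits, and we can apply \eqref{e:ic} at one of its generic points.

\begin{theorem}[\cite{Bez,So2}]\label{t:bez}
There is an injection $(\bO,\sigma)\mapsto y(\bO,\sigma)$ from the set of all such pairs to ${}^fW$ such that
\[
n_{1,y(\bO,\sigma)}(1)=\dim H^\bullet(X,\cF_\sigma)^G,
\]
and $n_{1,y}=0$ for $y$ outside its image.
\end{theorem}

To obtain this from the references, let $U_\zeta$ be Lusztig's quantum group of $\mfd$ at a root of unity of large prime order, with small quantum group $u_\zeta$. Let $T$ be the indecomposable tilting module in the principal block labeled by $y$. By Soergel's character formula \cite{So2}, $\Ext^\bullet_{U_\zeta}(\bC,T)=\Hom_{U_\zeta}(\bC,T)$ has dimension $n_{1,y}(1)$. This space equals $H^\bullet(u_\zeta,T)^G$. Bezrukavnikov \cite{Bez} shows that, as $y$ varies, the nonzero $G$-modules $H^\bullet(u_\zeta,T)$ are the $H^\bullet(X,\cF_\sigma)$, with each pair $(\bO,\sigma)$ occurring once.

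\section{Invariants from equivariant slices}\label{s:slices}
We first state the geometric results and deduce Theorem \ref{t:main}.(i)--(ii) and the corollaries. We then give the slice argument, and finish with $W$-algebras.

\subsection{Main results}
Let $(e',h',f')$ and $(e_0,h_0,f_0)$ be commuting $\fsl(2)$-triples in $\mfd$ with $e_0\neq0$, and let $(e,h,f)$ be their sum. We use the notation $\bO,K,R$ for $e$, and $\bO',K',R'$ for $e'$. Since $e'+te_0\in\bO$ for $t\neq0$, we have $\bO'\subset X=\overline{\bO}$. Let $C\subseteq K\cap K'$ be the centralizer of both triples. It is reductive, and $\dim C\leq\dim K'-3$. Consider the conditions:
\begin{enumerate}
\item[(a)] $\dim\bO=\dim\bO'+2$;
\item[(b)] $\partial\bO'=\overline{\bO'}\setminus\bO'$ has dimension at most $\dim\bO'-4$;
\item[(c)] $\dim K>\dim K'-3$.
\end{enumerate}

\begin{theorem}\label{t:bound}
If (a) and (b) hold, then for every irreducible representation $\sigma$ of $K$,
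\[
\dim H^2(X,\cF_\sigma)^G\geq\dim\sigma^C-\dim(H^1(\mfr)\otimes\sigma)^K.
\]
\end{theorem}

\begin{corollary}\label{c:infinite}
If (a), (b) and (c) hold, then $H^2(X,\cF_\sigma)^G\neq0$ for infinitely many $\sigma$.
\end{corollary}
\begin{proof}
By (c), the affine variety $K/C$ has positive dimension. Its coordinate ring is $\bigoplus_\sigma\sigma^*\otimes\sigma^C$, so $\sigma^C\neq0$ for infinitely many $\sigma$. The subtracted term is nonzero for only finitely many.
\end{proof}

The next two results are proved in \S\ref{s:pairs} and \S\ref{s:finite}.

\begin{proposition}\label{p:pairs}
If $\mfd$ is not of type $A_1$, $A_2$ or $G_2$, then there are triples satisfying (a), (b) and (c).
\end{proposition}

\begin{proposition}\label{p:finite}
If $\mfd$ has type $A_1$, $A_2$ or $G_2$, then $H^\bullet(X,\cF_\sigma)^G\neq0$ for only finitely many pairs $(\bO,\sigma)$.
\end{proposition}

\subsection{Proof of Theorem \ref{t:main}.(i)--(ii) and the corollaries}\label{ss:main-pf}
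The types $A_1$, $A_2$ and $G_2$ are self-dual, so $\mfg$ has one of them if and only if $\mfd$ does. Part (i) follows from Proposition \ref{p:finite}, Theorem \ref{t:bez} and Corollary \ref{c:dichotomy}. In the other types, Proposition \ref{p:pairs}, Corollary \ref{c:infinite} and Theorem \ref{t:bez} show that infinitely many $n_{1,y}$ are nonzero. Take $i$ as in Corollary \ref{c:dichotomy}, put $J=F^{i+1}$, and let $I/J$ consist of one copy of each simple module occurring in $F^i/F^{i+1}$. This proves (ii).

\begin{proof}[Proof of Corollary \ref{c:voa}]
The graded pieces of $V$ are finite-dimensional, so we can choose infinitely many summands of $I/J$ with distinct lowest conformal weights. Dividing $V/J$ by different sets of these summands gives different characters.

Recall that a module $M$ is $C_1$-cofinite if the vectors $u_{(-1)}m$, for $u\in V$ of positive weight and $m\in M$, span a subspace of finite codimension. This holds for $V$ and its quotients. For a module with weights bounded below, it implies finite generation, by induction on the weight. But the submodule $I\subset V$ surjects onto $I/J$, and the contragredient of $V/J$ surjects onto that of $I/J$. Both targets are infinite direct sums, so neither source is finitely generated.
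\end{proof}

\begin{proof}[Proof of Corollary \ref{c:graph}]
Choose $\mfg$ so that $W$ is the integral Weyl group at level zero. By Theorem \ref{t:graded}, there is a nonzero map $P_y\to P_x$ of degree one exactly when $v$ occurs in $h_{x,y}$ or $h_{y,x}$, that is, when $x$ and $y$ are neighbors. The $A$-module $\bigoplus_y\Hom(P_y,V)$ is generated by one element of degree zero, and $A$ is generated in degrees $0$ and $1$. If every vertex had finitely many neighbors, each graded piece of this module would be finite-dimensional. Each $F^i/F^{i+1}$ would then have finite length, contrary to the above.
\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}
By (a), $U=\bO\cup\bO'$ is open in $X$. Let $j:\bO\to U$ be the inclusion. The conditions \eqref{e:ic} with $c=1$ say that $\cF_\sigma|_U$ is the coherent sheaf $j_*\cV_\sigma$ (the underived direct image). The main step concerns the fiber of such a sheaf at $e'$.

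\begin{lemma}\label{l:fiber}
For every irreducible representation $\tau$ of $K$, the fiber $(j_*\cV_\tau)(e')$ admits at least $\dim\tau^C$ linearly independent $G_{e'}$-invariant functionals.
\end{lemma}
\begin{proof}
Let $\tilde G=G\times\bC^\times$ act on $\mfd$ by $(g,t)x=t^{-2}\Ad(g)x$. The stabilizer $\tilde G_e$ is generated by $G_e$ and the elements $(t^h,t)$, which commute with $K$. Letting these elements act trivially on $\tau$ makes $\cV_\tau$ equivariant under $\tilde G$.

Let $S=(e'+\mfd^{f'})\cap X$ be the Slodowy slice \cite{Slo}. The map $G\times S\to X$ is smooth, and $S^\circ=S\setminus\{e'\}=S\cap\bO$ is smooth of pure dimension two. The subgroup $\gamma(t)=(t^{h'},t)$ commutes with $K'$ and preserves $S$. The maximal ideal $\mathfrak m\subset\bC[S]$ of $e'$ has positive $\gamma$-weights. By flat base change along $G\times S\to X$,
\[
(j_*\cV_\tau)(e')=M/\mathfrak mM,\qquad M=\Gamma(S^\circ,\cV_\tau).
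\]

The set $S_1=K'\cdot e=e'+K'\cdot e_0$ lies in $S^\circ$. So the nonzero nilpotent orbit $K'\cdot e_0\subset\Lie K'$ has dimension two, and its boundary is $\{0\}$. It follows that $S_1$ is open and closed in $S^\circ$. (For this description of slices in general, see \cite{FJLS}.) Put
\[
M_1=\Gamma(S_1,\cV_\tau),\qquad E=M_1/\mathfrak mM_1.
\]
The characteristic function of $S_1$ defines an idempotent in the finite-dimensional commutative algebra $(j_*\cO_\bO)(e')$. This idempotent is fixed by $K'$. It is also fixed by the connected groups $R'$ and $\gamma(\bC^\times)$, since there are only finitely many idempotents. Hence $E$ is a direct summand of the fiber, as a representation of $G_{e'}$ and of $\gamma$.

We now compute the $\gamma$-weights on $M_1$. The stabilizer of $e$ in $K'$ is $K'_{e_0}=C\ltimes R_0$, where $R_0$ is unipotent, contains $\exp(\bC e_0)$, and has Lie algebra of positive $h_0$-weight. As $h$ and $h_0$ act in the same way on $\Lie K'$, we have $R_0\subseteq R$. So $R_0$ acts trivially on $\tau$, and
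\[
M_1=\{s:K'\to\tau\text{ regular}\mid s(gcu)=c^{-1}s(g)\text{ for }c\in C,\ u\in R_0\}.
\]
For $g\in K'$ we have $\gamma(t)^{-1}g=g\,t^{h_0}(t^h,t)^{-1}$, and the last factor acts trivially on $\tau$. Thus
\[
(\gamma(t)s)(g)=s(g\,t^{h_0}).
\]
In the right regular representation of $K'$, the coordinates of $s$ are killed by $e_0$. Their $h_0$-weights are therefore nonnegative. So $M_1$ has nonnegative $\gamma$-weights, and its weight-zero part maps isomorphically onto the weight-zero part $E_0$ of $E$. The constant functions with values in $\tau^C$ have weight zero and are $K'$-invariant. Hence $\dim E_0^{K'}\geq\dim\tau^C$.

Finally, $\Lie R'$ has positive $\gamma$-weights. So the positive-weight part $E_{>0}$ is $G_{e'}$-stable, and $R'$ acts trivially on $E/E_{>0}\cong E_0$. As $K'$ is reductive, $E_0^{K'}$ is a trivial quotient of the $G_{e'}$-module $E$.
\end{proof}

Next we turn these functionals into local cohomology classes. Let $\bD$ be Grothendieck duality on $U$, normalized so that the dualizing complex restricts to $\omega_\bO$ in degree zero. The symplectic forms trivialize $\omega_\bO$ and $\omega_{\bO'}$ equivariantly under $G$. Duality preserves coherent intersection complexes \cite{AB}, so
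\[
\bD(j_*\cV_\sigma)=j_*\cV_{\sigma^*},\qquad \bD\cO_{\bO'}=\cO_{\bO'}[-2].
\]
Consequently,
\[
\Ext^2_U(\cO_{\bO'},j_*\cV_\sigma)^G=\Hom_U(j_*\cV_{\sigma^*},\cO_{\bO'})^G=\Hom_{G_{e'}}\bigl((j_*\cV_{\sigma^*})(e'),\bC\bigr).
\]
Since $\cH^i_{\bO'}(j_*\cV_\sigma)=0$ for $i<2$, the left side is $\Hom_U(\cO_{\bO'},\cH^2_{\bO'}(j_*\cV_\sigma))^G$, which embeds in $H^2_{\bO'}(U,\cF_\sigma)^G$. As $C$ is reductive, $\dim(\sigma^*)^C=\dim\sigma^C$. Lemma \ref{l:fiber} now gives
\begin{equation}\label{e:local}
\dim H^2_{\bO'}(U,\cF_\sigma)^G\geq\dim\sigma^C.
\end{equation}

It remains to pass from $U$ to $X$. By (a) and (b), $\partial\bO'$ has codimension at least six in $X$. So $H^3_{\partial\bO'}(X,\cF_\sigma)=0$ by \eqref{e:depth}, and the restriction
\[
H^2_{\overline{\bO'}}(X,\cF_\sigma)\longrightarrow H^2_{\bO'}(U,\cF_\sigma)
\]
is surjective. Therefore the image of $H^2(X,\cF_\sigma)$ in $H^2(U,\cF_\sigma)$ contains the image of the second map in the exact sequence
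\[
H^1(\bO,\cV_\sigma)\longrightarrow H^2_{\bO'}(U,\cF_\sigma)\longrightarrow H^2(U,\cF_\sigma).
\]
All of these are rational $G$-modules, so taking invariants is exact. The theorem follows from \eqref{e:local} and \eqref{e:orbit}.\qed

\subsection{$W$-algebras}\label{ss:walg}
Here we prove Theorem \ref{t:main}.(iii). Let $f\in\mfg$ be nilpotent, and let $x$ be the dominant conjugate of half the neutral element of an $\fsl(2)$-triple containing $f$. Weighted Dynkin labels are at most two, so $|\alpha(x)|\leq\mathsf h-1$ for every root $\alpha$.

Let $H_f$ be quantum Drinfeld--Sokolov reduction, so that $\cW^k(\mfg,f)=H_f(V)$. It commutes with direct limits. It is exact, with no higher cohomology, on graded modules on which $\mfg[t]$ acts locally finitely \cite{Ara}. Thus $H_f(J)\subseteq H_f(I)$ are ideals of $\cW^k(\mfg,f)$, and their quotient is the direct sum of the $H_f(L_y)$, where $L_y$ runs over the summands of $I/J$. It suffices to show that $H_f(L_y)\neq0$ for all $y\in{}^fW$.

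Let $\Delta_y$ be the Weyl module of highest weight $y\cdot\Lambda$. Write $c_y$ for its lowest conformal weight and $\lambda_y$ for the highest $\mfg$-weight of its top space. By the Euler--Poincar\'e character formula \cite{KRW}, $H_f(\Delta_y)$ is nonzero, with lowest conformal weight $d_y=c_y-\lambda_y(x)$.

The kernel of $\Delta_y\to L_y$ has an exhaustive filtration whose factors are quotients of modules $\Delta_z$ with $z>y$ and $c_z>c_y$. For such $z$, the difference $y\cdot\Lambda-z\cdot\Lambda$ is a sum of positive integral real roots $\alpha+n\delta$, at least one of which has $n>0$. Each contributes $n+\alpha(x)$ to $d_z-d_y$. If $n=0$, then $\alpha$ is positive and the contribution is nonnegative. If $n>0$, integrality forces $q$ to divide $nr^\vee$. Then $n\geq\mathsf h$, and the contribution is positive. Hence $d_z>d_y$, and the lowest weight space of $H_f(\Delta_y)$ survives in $H_f(L_y)$.\qed

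\section{Pairs of orbits}\label{s:pairs}
In this section we prove Proposition \ref{p:pairs}. We choose the commuting triples as follows.
\begin{itemize}
\item In $\fso(n)$ with $n\geq5$, take the two simple summands of $\fso(4)$. This covers types $B$ and $D$, and also $A_3=D_3$.
\item In $\fsl(n)$ with $n\geq5$, write $\bC^n=(\bC^2\otimes\bC^2)\oplus\bC^{n-4}$ and take the copies of $\fsl(2)$ acting on the two tensor factors.
\item In $\fsp(2n)\supset\fsl(2)^n$ with $n\geq3$, let $e'$ be diagonal in the first $n-1$ factors, and let $e_0$ lie in the last.
\item In types $F_4$, $E_6$, $E_7$ and $E_8$, take an $\fso(8)$ generated by long root vectors, and in it $\fso(4)\oplus\fso(4)=\fsl(2)^4$. Let $e'$ be diagonal in three factors, and let $e_0$ lie in the fourth.
\end{itemize}
In the last case, $e$ and $e'$ have Jordan types $(3^2,1^2)$ and $(3,2^2,1)$ in $\fso(8)$. So $e$ is regular in a long-root $\fsl(3)$, and $e'$ is a sum of root vectors for three orthogonal long roots. Since $e'$ is not even, in $E_7$ it lies in $(3A_1)'$ rather than $(3A_1)''$.

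The orbit dimensions and reductive centralizers below are the standard ones; see \cite[Chapters 6 and 8]{CM} and \cite[\S13.1]{Car}.

\begin{center}\footnotesize
\setlength{\tabcolsep}{3.5pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cc|ccc|cc}
$\mfd$&$\bO$&$\bO'$&$\dim\bO$&$\dim\bO'$&$\dim\partial\bO'$&$\Lie K$&$\Lie K'$\\\hline
$\fso(n)$&$(3,1^{n-3})$&$(2^2,1^{n-4})$&$2n-4$&$2n-6$&$0$&$\fso(n-3)$&$\fso(n-4)+A_1$\\
$\fsl(n)$&$(3,1^{n-3})$&$(2^2,1^{n-4})$&$4n-6$&$4n-8$&$2n-2$&$\fgl(n-3)$&$\fgl(n-4)+A_1$\\
$\fsp(2n)$&$(2^n)$&$(2^{n-1},1^2)$&$n^2+n$&$n^2+n-2$&$n^2+n-6$&$\fso(n)$&$\fso(n-1)+A_1$\\
$F_4$&$A_2$&$A_1+\tilde A_1$&$30$&$28$&$22$&$A_2$&$A_1+A_1$\\
$E_6$&$A_2$&$3A_1$&$42$&$40$&$32$&$A_2+A_2$&$A_2+A_1$\\
$E_7$&$A_2$&$(3A_1)'$&$66$&$64$&$52$&$A_5$&$C_3+A_1$\\
$E_8$&$A_2$&$3A_1$&$114$&$112$&$92$&$E_6$&$F_4+A_1$
\end{tabular}
\end{center}
Conditions (a) and (b) can be read from the three middle columns. For (c), remove one summand $A_1$ from the last column; in every row, what remains has smaller dimension than $\Lie K$.\qed

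\section{The cases $A_1$, $A_2$ and $G_2$}\label{s:finite}
In this section we prove Proposition \ref{p:finite}. There are finitely many orbits, so we may fix $\bO$. If $\bO=\{0\}$, only the trivial representation contributes. If $K$ is finite, there are only finitely many $\sigma$.

For $\bO\neq\{0\}$, put $c=\frac12\dim X$. Since $X$ is affine, \eqref{e:ic} gives $H^i(X,\cF_\sigma)=0$ for $i\geq c$. By \eqref{e:depth}, $H^i_{\{0\}}(X,\cF_\sigma)=0$ for $i\leq c$. So restriction is an injection
\begin{equation}\label{e:inject}
H^\bullet(X,\cF_\sigma)\hookrightarrow H^\bullet(X\setminus\{0\},\cF_\sigma).
\end{equation}
If $\bO$ is minimal, then $X\setminus\{0\}=\bO$, and \eqref{e:orbit} gives the finiteness. This disposes of all orbits in types $A_1$ and $A_2$, and of all orbits in type $G_2$ except the eight-dimensional orbit $\tilde A_1$.

Let $\bO$ be that orbit. Then $e$ is a short root vector, $K\cong SL(2)$, and the seven-dimensional representation restricts to $K$ as $\bC^2\oplus\bC^2\oplus\bC^3$, with $K$ acting trivially on the last summand. Write $\sigma_m=\Sym^m\bC^2$.

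Let $Y\subset\fso(7)=\wedge^2\bC^7$ be the minimal nilpotent orbit, which consists of the nonzero bivectors spanning isotropic planes. By Levasseur and Smith \cite{LS}, the projection $\fso(7)\to\mfd$ restricts to a bijective normalization map $\overline Y\to X$. So $Y\to X\setminus\{0\}$ is finite and is an isomorphism over $\bO$, whose complement in the smooth variety $Y$ has codimension two.

Let $\cE$ be the tautological rank two bundle on the isotropic Grassmannian $\mathrm{OG}=\mathrm{OG}(2,7)$, and use the same letter for its pullback to $Y$. Its fiber at $e$ is a $K$-stable isotropic plane. The nondegenerate three-dimensional space $(\bC^7)^K$ contains no isotropic plane, so this fiber is $\sigma_1$. The unipotent radical $R$ acts trivially on it, by irreducibility. Hence $\cV_{\sigma_m}\cong\Sym^m\cE^*|_\bO$.

On $X\setminus\{0\}$, the complex $\cF_{\sigma_m}$ is the underived direct image of $\cV_{\sigma_m}$. It is therefore the direct image of $\Sym^m\cE^*$ from $Y$. Since $Y$ is the complement of the zero section in $\wedge^2\cE$, we obtain
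\[
H^\bullet(X\setminus\{0\},\cF_{\sigma_m})=\bigoplus_{a\in\bZ}H^\bullet\bigl(\mathrm{OG},\Sym^m\cE^*\otimes(\wedge^2\cE^*)^{\otimes a}\bigr).
\]
The bundle in the $a$-th summand has highest weight $(a+m,a,0)$, and $\rho=(\frac52,\frac32,\frac12)$. By the Borel--Weil--Bott theorem, the summand is either zero or an irreducible $\fso(7)$-module of some highest weight $\mu$. In the latter case $\mu+\rho$ is the decreasing rearrangement of
\[
\bigl(|a+m+\tfrac52|,\ |a+\tfrac32|,\ \tfrac12\bigr).
\]
In particular, $\mu_3=0$.

On the other hand, $\mathrm{Spin}(7)/G_2$ is the affine quadric in the spin representation. The irreducible modules with a nonzero $G_2$-fixed vector are those of highest weight $(\frac b2,\frac b2,\frac b2)$, for integers $b\geq0$ \cite{Kra}. So an invariant forces $\mu=0$. Then both $a+m+\frac52$ and $a+\frac32$ lie in $\{\pm\frac32,\pm\frac52\}$, with different absolute values, and hence $m\leq3$. By \eqref{e:inject}, only finitely many $\sigma_m$ contribute.\qed

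\begin{thebibliography}{FJLS17}
\small
\bibitem[Ara15]{Ara} T.~Arakawa, \emph{Associated varieties of modules over Kac--Moody algebras and $C_2$-cofiniteness of $W$-algebras}, Int. Math. Res. Not. (2015), 11605--11666.
\bibitem[AB10]{AB} D.~Arinkin and R.~Bezrukavnikov, \emph{Perverse coherent sheaves}, Mosc. Math. J. \textbf{10} (2010), 3--29.
\bibitem[Bez06]{Bez} R.~Bezrukavnikov, \emph{Cohomology of tilting modules over quantum groups and $t$-structures on derived categories of coherent sheaves}, Invent. Math. \textbf{166} (2006), 327--357.
\bibitem[Car85]{Car} R.~W.~Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[CM93]{CM} D.~H.~Collingwood and W.~M.~McGovern, \emph{Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.
\bibitem[CEO25]{CEO} K.~Coulembier, P.~Etingof and V.~Ostrik, \emph{Tensor ideals of abelian type and quantum groups}, preprint, 2025.
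\bibitem[Fie06]{Fie} P.~Fiebig, \emph{The combinatorics of category $\cO$ over symmetrizable Kac--Moody algebras}, Transform. Groups \textbf{11} (2006), 29--49.
\bibitem[FJLS17]{FJLS} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers, \emph{Generic singularities of nilpotent orbit closures}, Adv. Math. \textbf{305} (2017), 1--77.
\bibitem[GK07]{GK} M.~Gorelik and V.~Kac, \emph{On simplicity of vacuum modules}, Adv. Math. \textbf{211} (2007), 621--677.
\bibitem[KRW03]{KRW} V.~Kac, S.-S.~Roan and M.~Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003), 307--342.
\bibitem[KW08]{KW} V.~Kac and M.~Wakimoto, \emph{On rationality of $W$-algebras}, Transform. Groups \textbf{13} (2008), 671--713.
\bibitem[KT98]{KT1} M.~Kashiwara and T.~Tanisaki, \emph{Kazhdan--Lusztig conjecture for symmetrizable Kac--Moody Lie algebras III. Positive rational case}, Asian J. Math. \textbf{2} (1998), 779--832.
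\bibitem[KT02]{KT2} M.~Kashiwara and T.~Tanisaki, \emph{Parabolic Kazhdan--Lusztig polynomials and Schubert varieties}, J. Algebra \textbf{249} (2002), 306--325.
\bibitem[Kr\"a79]{Kra} M.~Kr\"amer, \emph{Sph\"arische Untergruppen in kompakten zusammenh\"angenden Liegruppen}, Compositio Math. \textbf{38} (1979), 129--153.
\bibitem[LS88]{LS} T.~Levasseur and S.~P.~Smith, \emph{Primitive ideals and nilpotent orbits in type $G_2$}, J. Algebra \textbf{114} (1988), 81--105.
\bibitem[Lus97]{Lus} G.~Lusztig, \emph{Nonlocal finiteness of a $W$-graph}, Represent. Theory \textbf{1} (1997), 25--30.
\bibitem[Ost00]{Ost} V.~Ostrik, \emph{On the equivariant $K$-theory of the nilpotent cone}, Represent. Theory \textbf{4} (2000), 296--305.
\bibitem[SVV14]{SVV} P.~Shan, M.~Varagnolo and E.~Vasserot, \emph{Koszul duality of affine Kac--Moody algebras and cyclotomic rational double affine Hecke algebras}, Adv. Math. \textbf{262} (2014), 370--435.
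\bibitem[Slo80]{Slo} P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.
\bibitem[Soe97]{So1} W.~Soergel, \emph{Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory \textbf{1} (1997), 83--114.
\bibitem[Soe98]{So2} W.~Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory \textbf{2} (1998), 432--448.
\end{thebibliography}
\end{document}
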